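\documentclass[11pt,reqno]{amsproc}

\title[The zero dissipation limit with conducting walls]{On the zero dissipation limit of the Boussinesq equations with conducting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cX{{\mathcal X}}
\def\ue{{\bar u}}
\def\te{{\bar\theta}}
\def\dd{{\mathsf d}}
\def\ee{{\mathsf e}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}
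\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{abstract}
We study the limit of vanishing viscosity and diffusivity for the Boussinesq equations in two and three dimensions, between slip walls with prescribed temperature. If the floor is nowhere warmer, and the lid nowhere colder, than the classical ideal flow, then all finite energy weak solutions converge to this flow, uniformly in the Prandtl number. The condition is sharp: for every smooth ideal flow and wall temperature which violate it, convergence fails at zero Prandtl number.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$, pressure $p$, and temperature $\theta$ of a Boussinesq fluid with viscosity $\nu\ge0$ and diffusivity $\kappa>0$, and their ideal counterparts $\ue$, $\bar p$, $\te$, solve
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+\theta e_d,
&&\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,
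&&\ddiv u=0, \label{eq:B}\\
&\partial_t\ue+\ue\cdot\nabla\ue+\nabla\bar p=\te e_d,
&&\partial_t\te+\ue\cdot\nabla\te=0,
&&\ddiv\ue=0. \label{eq:ideal}
\end{align}
We pose these equations in the layer $\Omega=\TT^{d-1}\times(0,1)$, where $d\in\{2,3\}$ and $\TT=\RR/{\mathbb Z}$, and we write $x=(x',z)$ and $u=(u',u_d)$. Other containers are treated in Section~\ref{sec:general}. The walls are impermeable, allow the fluid to slip, and are kept at a given temperature $\Theta(x,t)$. Thus, on $\partial\Omega$,
\begin{align}
&u_d=0,\qquad \nu\partial_nu'+\lambda u'=0,\qquad \theta=\Theta, \label{eq:BC}\\
&\ue_d=0. \label{eq:BC:ideal}
\end{align}
Here $\lambda\ge0$ is a friction coefficient, with $\lambda=0$ if $\nu=0$. We regard $\Theta$ as a function on $\overline\Omega\times[0,T]$.

The ideal temperature obeys no boundary condition. In general $\te\ne\Theta$ on the walls, and a thermal layer of amplitude one is formed. This layer acts on the velocity through buoyancy, and the velocity may in turn carry it into the interior. The zero dissipation problem asks whether convergence of the initial data in $L^2$ implies
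\begin{equation}
\|u-\ue\|_{L^\infty(0,T;L^2)}+\|\theta-\te\|_{L^\infty(0,T;L^2)}\to0
\qquad\text{as }\nu,\lambda,\kappa\to0. \label{eq:limit}
\end{equation}
It is the thermal analogue of the inviscid limit problem at a no-slip wall~\cite{Kato}.

The limit is well understood in several situations where this difficulty is absent.
\begin{itemize}
\item[(a)] For a homogeneous fluid see~\cite{IP}, and for $\kappa=0$ see~\cite{BS}. No thermal layer is present.
\item[(b)] For insulated walls, or a prescribed flux, see~\cite{WX,GW,GLH}, and~\cite{FKM} in the compressible case. The thermal layer then has a vanishing amplitude.
\item[(c)] For conducting walls and $\kappa\to0$ with $\nu>0$ fixed, see~\cite{JZZ}. The viscosity then controls the velocity in the layer.
\end{itemize}
For~\eqref{eq:BC}, a corrector of thickness $\ell$ of the type used in~\cite{Kato,DC} produces errors of size $\kappa/\ell$ and $(\ell/\nu)^{1/2}$. Both are small only if the Prandtl number $\nu/\kappa$ tends to infinity. The same obstruction arises in bounds for the mean heat flux in convection. For stress-free walls in two dimensions it was overcome by Whitehead and Doering~\cite{WD}, using the enstrophy balance. In three dimensions we are not aware of a previous unconditional proof of~\eqref{eq:limit} for weak solutions with a thermal layer of amplitude one and a bounded Prandtl number.

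We show here that the validity of~\eqref{eq:limit}, uniformly for $0\le\nu/\kappa<\infty$, is decided by the sign of the mismatch, namely by the condition
\begin{equation}
\Theta\le\te\quad\text{on }\{z=0\}\times[0,T],
\qquad
\Theta\ge\te\quad\text{on }\{z=1\}\times[0,T]. \label{eq:sign}
\end{equation}

Let us specify the class of solutions. Denote by $H\subset L^2(\Omega)^d$ the space of divergence free fields tangent to $\partial\Omega$, and set
$\cA(u,\phi)=\nu\int_\Omega\nabla u:\nabla\phi+\lambda\int_{\partial\Omega}u\cdot\phi$.
A \emph{weak solution} of~\eqref{eq:B}, \eqref{eq:BC} consists of a weakly continuous velocity $u\in C_w([0,T];H)$, which belongs to $L^2(0,T;H^1)$ if $\nu>0$, and a bounded temperature $\theta\in C([0,T];L^2)$ with $\theta-\Theta\in L^2(0,T;H^1_0)$. We require that the temperature equation hold in distributions, that
\begin{equation}
\Bigl[\int u\cdot\phi\Bigr]_0^t
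=\int_0^t\!\!\int\bigl(u\cdot\partial_t\phi+u\otimes u:\nabla\phi+\theta\phi_d\bigr)-\int_0^t\cA(u,\phi) \label{eq:weak}
\end{equation}
for all $t$ and all $\phi\in C^1(\overline\Omega\times[0,T])$ with $\phi(t)\in H$, and that
\begin{equation}
\frac12\|u(t)\|_{L^2}^2+\int_0^t\cA(u,u)\le\frac12\|u(0)\|_{L^2}^2+\int_0^t\!\!\int\theta u_d \label{eq:energy}
\end{equation}
for almost every $t$, and hence for every $t$. For $\nu>0$ these are the usual Leray--Hopf solutions, which exist for all data in $H\times L^\infty$.

\begin{theorem}\label{thm:stable}
Let $(\ue,\te)\in C^1(\overline\Omega\times[0,T])$ solve~\eqref{eq:ideal}, \eqref{eq:BC:ideal}, and let $\Theta\in C^1(\overline\Omega\times[0,T])$ satisfy~\eqref{eq:sign}. Let $(u,\theta)$ be any weak solution of~\eqref{eq:B}, \eqref{eq:BC} for which
\[
\delta:=\Bigl(\|u(0)-\ue(0)\|_{L^2}^2+\|\theta(0)-\te(0)\|_{L^2}^2+\nu+\lambda+\kappa\Bigr)^{1/2}\le1 .
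\]
Then, for $1\le q\le2$,
\begin{equation}
\|u-\ue\|_{L^\infty(0,T;L^2)}\le C\delta,
\qquad
\|\theta-\te\|_{L^\infty(0,T;L^q)}\le C\delta^{1/q}, \label{eq:rate}
\end{equation}
and
\begin{equation}
\nu\int_0^T\|\nabla u\|_{L^2}^2\le C\delta^2,
\qquad
\kappa\int_0^T\|\nabla\theta\|_{L^2}^2\le C\delta. \label{eq:diss}
\end{equation}
The constant $C$ depends only on $T$ and on the $C^1$ norms of $\ue$, $\te$, and $\Theta$. In particular, \eqref{eq:limit} holds.
\end{theorem}

The mismatch may be arbitrarily large, and the ideal flow need not be stably stratified. No hypothesis is made on the behavior of $(u,\theta)$ near the walls.

\begin{example}
Since $\te$ is transported along the walls, \eqref{eq:sign} holds on the whole lifespan of the ideal solution if $\Theta\le\min_{x'}\te(x',0,0)$ on the floor and $\Theta\ge\max_{x'}\te(x',1,0)$ on the lid. For $\ue=0$, $\te=0$, and $\Theta=2z-1$ we may take $u=0$ and let $\theta(z,t)$ solve the heat equation with zero initial datum. Then $\|\theta(T)\|_{L^q}\sim\kappa^{1/(2q)}$ and $\kappa\int_0^T\|\nabla\theta\|_{L^2}^2\sim\kappa^{1/2}$. Hence the bounds for the temperature are optimal when $\nu+\lambda=O(\kappa)$.
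\end{example}

Our second result is the converse. A violation of~\eqref{eq:sign}, however small and however localized, destroys the limit.

\begin{theorem}\label{thm:unstable}
Let $(\ue,\te)\in C^\infty(\overline\Omega\times[0,T])$ solve~\eqref{eq:ideal}, \eqref{eq:BC:ideal}, let $\Theta\in C^\infty(\overline\Omega\times[0,T])$, and suppose that~\eqref{eq:sign} fails at some point. Then there exist $T_*\in(0,T]$ and, for all small $\kappa>0$, bounded weak solutions $(u^\kappa,\theta^\kappa)$ of~\eqref{eq:B}, \eqref{eq:BC} on $[0,T_*]$ with $\nu=\lambda=0$, such that
\[
\theta^\kappa(0)=\te(0),\qquad \lim_{\kappa\to0}\|u^\kappa(0)-\ue(0)\|_{L^2}=0,
\]
while
\[
\liminf_{\kappa\to0}\|u^\kappa-\ue\|_{L^2(\Omega\times(0,T_*))}>0,
\qquad
\liminf_{\kappa\to0}\|\theta^\kappa(T_*)-\te(T_*)\|_{L^1}>0 .
\]
\end{theorem}

\begin{remark}
Together, the two theorems show that for smooth data~\eqref{eq:sign} is necessary and sufficient for~\eqref{eq:limit} to hold for all weak solutions with $\nu\ge0$, on every interval $[0,T_*]\subset[0,T]$. The solutions in Theorem~\ref{thm:unstable} are unforced and obey~\eqref{eq:energy}, but they are inviscid. We do not decide whether Leray--Hopf solutions with $\nu>0$ can fail to converge when~\eqref{eq:sign} is violated.
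\end{remark}

\begin{remark}
For classical solutions with $u=0$ on $\partial\Omega$, the proof of Theorem~\ref{thm:stable} is unchanged, except for an additional term $-\nu\int_0^t\int_{\partial\Omega}\partial_nu\cdot\ue$ on the right side of~\eqref{eq:relative}. As observed in~\cite{CKV}, such a term may be discarded if $\partial_nu\cdot\ue\ge0$. In particular, \eqref{eq:rate} and~\eqref{eq:diss} hold for these solutions whenever $\ue$ vanishes on the walls.
\end{remark}

The proof of Theorem~\ref{thm:stable} uses a corrector which is transported by the weak solution itself, and which is measured by its potential energy rather than in $L^2$. Condition~\eqref{eq:sign} makes this energy nonnegative, and its growth cancels the work that the layer does on the velocity. Potential energy budgets are a classical tool for stratified flows; see~\cite{WLRD}, and the bound of Paparella and Young~\cite{PY} for the mean dissipation in horizontal convection.

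The proof of Theorem~\ref{thm:unstable} extracts heat from the wall by thin rolls, like those found in~\cite{HCD,DT} for the transport of a passive scalar. We show that the work of buoyancy pays for these rolls, and we then obtain exact solutions by the method of De~Lellis and Sz\'ekelyhidi~\cite{DS}. That method was adapted to a diffusing temperature in~\cite{CFK,CM}. It was used in~\cite{BSW,GK} to build mixing zones from discontinuous data.

Sections~\ref{sec:stable} and~\ref{sec:unstable} contain the proofs of the two theorems. Section~\ref{sec:general} extends Theorem~\ref{thm:stable} to general containers and gravitational fields. Throughout, $\dd=\min\{z,1-z\}$ is the distance to the walls.

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

We first recall some facts about the linear equation
\begin{equation}
\partial_tf+u\cdot\nabla f=\kappa\Delta f,\qquad u\in L^\infty(0,T;H). \label{eq:linear}
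\end{equation}
Given a bounded initial datum and $g\in C^1$, approximation of $u$ by smooth fields yields a bounded solution with $f-g\in L^2(0,T;H^1_0)$, which obeys the maximum principle. For any bounded solution of this kind we have $uf\in L^2$, so that $\partial_tf\in L^2(0,T;H^{-1})$. We may therefore test with functions in $L^2(0,T;H^1_0)$ and use the chain rule in time. In particular, the solution is unique.

\subsection*{The corrector}
Let $\sigma_0$ and $\sigma_1$ solve~\eqref{eq:linear} with zero initial data and with the boundary values of
\[
g_0=(1-z)(\te-\Theta),\qquad g_1=z(\Theta-\te).
\]
By~\eqref{eq:sign} and the maximum principle,
\begin{equation}
0\le\sigma_0,\sigma_1\le M:=\|\Theta-\te\|_{L^\infty}. \label{eq:max}
\end{equation}
Define $r$ and $\eta$ by
\[
u=\ue+r,\qquad \theta=\te+\eta-\sigma_0+\sigma_1 .
\]
Then $\eta\in L^2(0,T;H^1_0)$ and
$\partial_t\eta+u\cdot\nabla\eta-\kappa\Delta\eta=-r\cdot\nabla\te+\kappa\Delta\te$.
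Testing with $\eta$ gives
\begin{equation}
\frac12\|\eta(t)\|_{L^2}^2+\frac\kappa2\int_0^t\|\nabla\eta\|_{L^2}^2
\le C\delta^2+C\int_0^t\bigl(\|r\|_{L^2}^2+\|\eta\|_{L^2}^2\bigr). \label{eq:eta}
\end{equation}

\subsection*{The potential energy of the layer}
Set
\[
P(t)=\int\bigl(z\sigma_0+(1-z)\sigma_1\bigr)\ge0 .
\]
For $\eps>0$ define $j$ on $[0,\infty)$ by $j(0)=0$ and $j'(y)=\min\{y/\eps,1\}$. The function $zj'(\sigma_0)$ vanishes on both walls, so it is a test function for the equation of $\sigma_0$. Since $zj''\ge0$, we obtain
\begin{equation}
\int zj(\sigma_0(t))\le\int_0^t\!\!\int j(\sigma_0)u_d-\kappa\int_0^t\!\!\int\partial_zj(\sigma_0)
\le\int_0^t\!\!\int j(\sigma_0)u_d+\kappa Mt. \label{eq:moment}
\end{equation}
We let $\eps\to0$ and argue in the same way for $\sigma_1$, with the weight $1-z$. The result is
\begin{equation}
P(t)\le\int_0^t\!\!\int(\sigma_0-\sigma_1)u_d+2\kappa Mt. \label{eq:P}
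\end{equation}

\subsection*{The relative energy}
Take $\phi=\ue$ in~\eqref{eq:weak}. Using~\eqref{eq:ideal} and the identity $\frac12\frac{d}{dt}\|\ue\|_{L^2}^2=\int\te\ue_d$, we get
\begin{equation}
\Bigl[\int\Bigl(u\cdot\ue-\frac12|\ue|^2\Bigr)\Bigr]_0^t
=\int_0^t\!\!\int\bigl(r\otimes r:\nabla\ue+\theta u_d-(\theta-\te)r_d\bigr)-\int_0^t\cA(u,\ue). \label{eq:cross}
\end{equation}
Subtract this from~\eqref{eq:energy}. Since $\cA(u,\ue)\le\frac12\cA(u,u)+C(\nu+\lambda)$, it follows that
\begin{equation}
\frac12\|r(t)\|_{L^2}^2+\frac12\int_0^t\cA(u,u)
\le C\delta^2+C\int_0^t\bigl(\|r\|_{L^2}^2+\|\eta\|_{L^2}^2\bigr)-\int_0^t\!\!\int(\sigma_0-\sigma_1)r_d. \label{eq:relative}
\end{equation}

\subsection*{Conclusion of the proof}
When~\eqref{eq:P} is added to~\eqref{eq:relative}, the terms containing $(\sigma_0-\sigma_1)r_d$ cancel. What remains is
\begin{equation}
\int(\sigma_0-\sigma_1)\ue_d\le CP, \label{eq:remainder}
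\end{equation}
where we used~\eqref{eq:max} and $|\ue_d|\le C\dd$. Adding~\eqref{eq:eta} as well, we find that $E=\frac12\|r\|_{L^2}^2+\frac12\|\eta\|_{L^2}^2+P$ satisfies
\[
E(t)+\frac12\int_0^t\bigl(\cA(u,u)+\kappa\|\nabla\eta\|_{L^2}^2\bigr)\le C\delta^2+C\int_0^tE .
\]
By Gr\"onwall's lemma the left side is at most $C\delta^2$. This proves both assertions about the velocity.

For a bounded function $f$ and any $\ell>0$ we have $\|f\|_{L^1}\le2\ell\|f\|_{L^\infty}+\ell^{-1}\int\dd|f|$, whence
\begin{equation}
\|f\|_{L^1}^2\le8\|f\|_{L^\infty}\int\dd|f| . \label{eq:bathtub}
\end{equation}
Therefore $\|\sigma_i\|_{L^1}\le C\delta$, and $\|\sigma_i\|_{L^q}\le C\delta^{1/q}$ by~\eqref{eq:max}. This completes the proof of~\eqref{eq:rate}. Finally, testing the equation of $\sigma_i$ with $\sigma_i-g_i$ yields
\[
\frac{d}{dt}\int\Bigl(\frac12\sigma_i^2-\sigma_ig_i\Bigr)+\kappa\|\nabla\sigma_i\|_{L^2}^2
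=\kappa\int\nabla\sigma_i\cdot\nabla g_i-\int\sigma_i\bigl(\partial_tg_i+(\ue+r)\cdot\nabla g_i\bigr).
\]
Hence
\[
\kappa\int_0^T\|\nabla\sigma_i\|_{L^2}^2\le C\kappa+C\sup_{[0,T]}\bigl(\|\sigma_i\|_{L^1}+\|r\|_{L^2}\bigr)\le C\delta ,
\]
which, together with the bound for $\nabla\eta$, gives~\eqref{eq:diss}. \qed

\section{Proof of Theorem~\ref{thm:unstable}}\label{sec:unstable}

We construct a velocity $v$ which brings a growing layer of height $h(t)$, independent of $\kappa$, almost to the temperature of the wall. The work done by buoyancy is then of order $h^2$. The energy of $v-\ue$, and the Reynolds stress needed to balance the momentum equation, will be small multiples of $h^2$.

\subsection*{Notation}
Put $g=\Theta-\te$. By the symmetry $(z,u_d,\theta)\mapsto(1-z,-u_d,-\theta)$ we may assume that~\eqref{eq:sign} fails on the floor. Thus there are an open cube $K\subset\TT^{d-1}$ of side less than $1/4$, a time $t_0\in(0,T)$, and $g_*>0$, such that $g\ge g_*$ near $\overline K\times\{0\}\times\{t_0\}$. Let
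\[
T_*=t_0+\tau,\qquad Q=\Omega\times(0,T_*),\qquad s=(t-t_0)_+,\qquad h=s^7,\qquad V=s^5 .
\]
We first choose a small $\eps\in(0,1/14)$, then a small $\tau$ depending on $\eps$, and then let $\kappa\to0$. Constants $C$ are independent of these three parameters, while $C_\eps$ may depend on $\eps$. The symbol $o(1)$ stands for a quantity which tends to zero as $\kappa\to0$, uniformly in $t\in[0,T_*]$, for fixed $\eps$ and $\tau$.

For a bounded $v\in C_w([0,T_*];H)$, let $\theta[v]$ be the solution of~\eqref{eq:linear} with velocity $v$, initial datum $\te(0)$, and boundary values $\Theta$. Then $|\theta[v]|\le C$. By the interior H\"older estimates for parabolic equations with bounded drift~\cite{LSU}, $\theta[v]$ is continuous in $\Omega\times[0,T_*]$. The same estimates and uniqueness show that, for fixed $\kappa$,
\begin{equation}
\begin{gathered}
v_n\to v\text{ in }C_w([0,T_*];H)\quad\text{and}\quad\sup_n\|v_n\|_{L^\infty}<\infty\\
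\text{imply}\quad\theta[v_n]\to\theta[v]\text{ locally uniformly in }\Omega\times[0,T_*].
\end{gathered}\label{eq:compact}
\end{equation}

\subsection*{The large scale flow}
Choose $\zeta\in C_c^\infty(K\times(0,1))$ with $0\le\zeta\le1$ and $|\{\zeta=1\}|\ge(1-\eps)|K|$. The intended temperature anomaly, and the velocity which it drives, are
\[
\beta=g\,\zeta(x',z/h),\qquad b(t)=\int_0^t\PP(\beta e_d)\,dt' .
\]
Here $\beta=0$ for $t\le t_0$, and $\PP$ is the orthogonal projection onto $H$. There is $c_0>0$, independent of $\eps$ and $\tau$, such that
\begin{equation}
\int\dd\,\beta\ge3c_0h^2 . \label{eq:beta}
\end{equation}

To estimate $b$, let $B=\int_z^1\beta\,dz'$. Since $\beta e_d=(\nabla'B,0)-\nabla B$, we have
\[
\PP(\beta e_d)=(\nabla'B,0)-\nabla\varpi,\qquad \Delta\varpi=\Delta'B,\qquad \partial_z\varpi|_{\partial\Omega}=0 .
\]
Each horizontal derivative of $B$ is bounded by $C_\eps h{\bf 1}_{\{z<h\}}$. For a nonzero horizontal wave number $k$, the Neumann Green function $G_k$ of $|k|^2-\partial_z^2$ on $(0,1)$ satisfies $|k||G_k|+|\partial_zG_k|\le C$. Summing the Fourier series gives $|\nabla\varpi|+|\nabla\nabla'\varpi|\le C_\eps h^2$, and the equation then gives $|\partial_z^2\varpi|\le C_\eps$. Consequently $b\in C^1(\overline Q)$, and
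\begin{equation}
|b|\le C_\eps s\bigl(h{\bf 1}_{\{z<h\}}+h^2\bigr),\qquad |\nabla b|\le C_\eps s\le1 \label{eq:b}
\end{equation}
if $\tau$ is small.

Let $X_t$ be the flow of $U=\ue+b$, with $X_{t_0}$ the identity, and let $Y_t=X_t^{-1}$. These maps do not depend on $\kappa$. They are volume preserving $C^1$ diffeomorphisms of $\overline\Omega$ which preserve each wall, and their gradients are bounded by $C$. For $t\ge t_0$ they are within $Cs$ of the identity in $C^1$, so they change the height of a point by a factor $1+O(s)$. Put
\[
\Pi_t=K\times(0,h),\qquad D_t=X_t(\Pi_t).
\]
Then $|D_t|=|K|h$, and for small $\tau$ we have $\operatorname{supp}\beta(t)\subset D_t\subset\{z<2h\}$.

\subsection*{The rolls}
Fix $a\in C^\infty(\TT^{d-1})$ which is positive in $K$ and zero elsewhere. Fix also a smooth $\alpha\colon[0,\infty)\to[0,1]$ with $\alpha(0)=0$ and $\alpha=1$ on $[1,\infty)$. For $t>t_0$ set $\ell=\kappa/V$ and
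\[
A=\alpha\Bigl(\frac{y_d}{\ell}\Bigr)\Bigl(1-\frac{y_d}{h}\Bigr)_+^3,\qquad
\psi=V\sqrt\kappa\,a(y')A\sin\frac{y_1}{\sqrt\kappa},\qquad
\xi=a(y')A\cos\frac{y_1}{\sqrt\kappa}.
\]
The field $W=\partial_1\psi\,e_d-\partial_d\psi\,e_1$ belongs to $H$ and vanishes outside $\Pi_t$. A direct computation gives
\begin{equation}
W\cdot\nabla\xi=Va^2A\,\partial_dA . \label{eq:bracket}
\end{equation}
We have $|\partial_tA|\le C/s$. Since $\alpha(y_d/\ell)\le C\min\{1,h/\ell\}$ for $y_d\le h$, we also have
\[
\int_0^1\bigl(|\partial_dA|^2+s^2|\partial_t\partial_dA|^2\bigr)\,dy_d\le\frac C\ell .
\]
It follows that
\begin{equation}
\|W\|_{L^2}^2+s^2\|\partial_tW\|_{L^2}^2\le C(V^2h+V^3)\le Csh^2,
\qquad
\kappa\|\nabla\xi\|_{L^2}^2\le C(h+V)\le CV. \label{eq:W}
\end{equation}
For fixed $\kappa$ we have $|W|+s|\partial_tW|=O(s^5)$. Hence $W$, extended by zero for $t\le t_0$, and $\partial_tW$ are continuous on $\overline Q$.

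We transport the rolls by the large scale flow, and define
\[
w=(\nabla X_t\,W)\circ Y_t,\qquad v=U+w,\qquad r=v-\ue=b+w .
\]
For Lipschitz $\phi$ we have $w\cdot\nabla(\phi\circ Y_t)=(W\cdot\nabla\phi)\circ Y_t$. Thus $w$ is continuous, takes values in $H$, and vanishes outside $D_t$. By~\eqref{eq:b} and~\eqref{eq:W}, we may take $\tau$ so small that
\begin{equation}
\|b\|_{L^1}+\|b\|_{L^2}^2+\|w\|_{L^2}^2\le\eps^2h^2,\qquad \|w\|_{L^1}+\|r\|_{L^1}\le h . \label{eq:small}
\end{equation}

\subsection*{Estimate for the temperature}
From now on $\theta=\theta[v]$. Let
\[
\rho=\theta-\te,\qquad \vartheta=\theta-\Theta=\rho-g,\qquad L=\partial_t+v\cdot\nabla-\kappa\Delta .
\]
Then $\rho(0)=0$, $\vartheta$ vanishes on the walls, and
\begin{equation}
L\rho=-r\cdot\nabla\te+\kappa\Delta\te,
\qquad
L\vartheta=-(\partial_t+\ue\cdot\nabla)g-r\cdot\nabla\Theta+\kappa\Delta\Theta . \label{eq:L}
\end{equation}

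\begin{lemma}\label{lem:heat}
If $\tau$ is small enough, then $\int\dd\,|\rho-\beta|\le C\sqrt\eps\,h^2+o(1)$.
\end{lemma}

\begin{proof}
Let $N(t)=\kappa\int_0^t\|\nabla\vartheta\|_{L^2}^2$. Testing the second equation in~\eqref{eq:L} with $\vartheta$ gives
\[
\frac{d}{dt}\int\Bigl(\frac12\rho^2-\rho g\Bigr)+\kappa\|\nabla\vartheta\|_{L^2}^2\le C\bigl(\|\rho\|_{L^1}+\|r\|_{L^1}+\kappa\bigr),
\]
and therefore
\begin{equation}
N(t)\le C\Bigl(\sup_{[0,t]}\|\rho\|_{L^1}+h+\kappa\Bigr)\le C,
\qquad
\kappa\int_0^{T_*}\bigl(\|\nabla\vartheta\|_{L^1}+\|\nabla\rho\|_{L^1}\bigr)\le C\sqrt\kappa . \label{eq:N}
\end{equation}

\emph{Outside the layer.}
Fix $t$. For $t'\le t$ consider the Lipschitz functions
\[
\phi(x,t')=\dist\bigl(Y_{t'}(x),\Pi_t\cup\partial\Omega\bigr),
\qquad
\chi(x,t')=\Bigl(1-\frac{\dist(Y_{t'}(x),\Pi_t)}{\eps h(t)}\Bigr)_+ ,
\]
with $\chi=0$ if $t\le t_0$. Both are transported by $U$, and both are constant on $D_{t'}$ because $\Pi_{t'}\subset\Pi_t$. Hence both are annihilated by $\partial_{t'}+v\cdot\nabla$. Moreover, $\phi$ vanishes on $D_{t'}$ and on the walls. We test the equation for $\rho$ with $\phi j'(\rho)$, where $j$ is a smooth convex approximation of the absolute value. In the limit, \eqref{eq:small} and~\eqref{eq:N} give
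\[
\int\phi|\rho|(t)\le C\int_0^t\|b\|_{L^1}+C\sqrt\kappa\le C\eps^2h^2+C\sqrt\kappa .
\]
Let $D_t^+=\{\chi(\cdot,t)>0\}$. Outside $D_t^+$ we have $\dd\le C\phi(\cdot,t)/\eps$, so that
\begin{equation}
\int_{\Omega\setminus D_t^+}\dd|\rho|\le C\eps h^2+o(1). \label{eq:outer}
\end{equation}
On $D_t^+$ we have $\dd\le Ch$, and $|D_t^+\setminus D_t|\le C\eps h$. Using~\eqref{eq:bathtub} and~\eqref{eq:N}, we conclude that
\begin{equation}
\int\dd|\rho|\le Ch^2+o(1),\qquad N(t)\le Ch+o(1). \label{eq:rough}
\end{equation}

\emph{Inside the layer.}
We claim that
\begin{equation}
\int_{D_t}\vartheta^2(t)\le C\eps h+o(1). \label{eq:inner}
\end{equation}
The left side is at most $Ch$. It is therefore enough to prove~\eqref{eq:inner} uniformly for $s\ge s_1$, where $s_1>0$ is arbitrary but fixed. Let $I=[t-\eps s,t]$. On $I$ the functions $s$, $h$, and $V$ are comparable to their values at $t$, and $h(t')\ge(1-7\eps)h(t)$. The function $f=\vartheta^2$ obeys
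\[
Lf=-2\kappa|\nabla\vartheta|^2+O(1+|r|).
\]
We test this equation on $I$ with $\xi\circ Y$, which vanishes on the walls and outside $D_{t'}$. Note that
\[
(\partial_{t'}+v\cdot\nabla)(\xi\circ Y)=(\partial_{t'}\xi+W\cdot\nabla\xi)\circ Y .
\]
The terms at the endpoints of $I$, the term with $\partial_{t'}\xi$, and the term $O(1+|r|)$ are each at most $Ch$. By~\eqref{eq:W}, the term with $\kappa\nabla f\cdot\nabla(\xi\circ Y)$ is at most $C(NVs)^{1/2}$. Thus~\eqref{eq:bracket} and~\eqref{eq:rough} imply
\begin{equation}
\Bigl|\int_I\!\int(f\circ X)\,Va^2A\,\partial_dA\Bigr|
\le C\bigl(h+N+(NVs)^{1/2}\bigr)\le Cs^{13/2}+o(1). \label{eq:tested}
\end{equation}
Now
\[
A\,\partial_dA=\frac{\alpha\alpha'}{\ell}\Bigl(1-\frac{y_d}{h}\Bigr)_+^6-\frac{3\alpha^2}{h}\Bigl(1-\frac{y_d}{h}\Bigr)_+^5 .
\]
The first term is supported in $\{y_d\le\ell\}$. Since $\vartheta\circ X$ vanishes at $y_d=0$, the Poincar\'e inequality bounds its contribution to~\eqref{eq:tested} by $C\int_IV\ell\|\nabla\vartheta\|_{L^2}^2\le CN$. The second term has one sign. Its weight $a^2\alpha^2(1-y_d/h)^5$ is at least $1/C_\eps$ in $\Pi_{t'}$, apart from a set of measure at most $\eps h+\ell$. Hence there is a time $t_1\in I$ with
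\[
\int_{D_{t_1}}f(t_1)\le C\eps h+C_\eps\frac{h}{Vs}\,s^{13/2}+o(1)
=\bigl(C\eps+C_\eps s^{1/2}\bigr)h+o(1)\le C\eps h+o(1),
\]
provided that $\tau$ is small. To pass from $t_1$ to $t$, test the equation for $\vartheta$ with $2\chi\vartheta$. Using~\eqref{eq:small} and~\eqref{eq:N}, we get
\[
\int\chi f(t)\le\int\chi f(t_1)+C|I|h+\frac{C\sqrt\kappa}{\eps h}.
\]
The set $\{\chi(\cdot,t_1)>0\}\setminus D_{t_1}$ has measure at most $C\eps h$, and $\chi(\cdot,t)=1$ on $D_t$. This proves~\eqref{eq:inner}.

To finish, split $\Omega$ into three parts. Outside $D_t^+$ we have $\beta=0$, and we use~\eqref{eq:outer}. On $\{\zeta(x',z/h)=1\}\subset D_t$ we have $\rho-\beta=\vartheta$, and this set contributes $C\sqrt\eps\,h^2+o(1)$ by~\eqref{eq:inner} and the Cauchy--Schwarz inequality. The rest of $D_t^+$ has measure at most $C\eps h$, and contributes $C\eps h^2$.
\end{proof}

\subsection*{Estimate for the work of buoyancy}
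Test the equation for $\rho$ with $\dd$. By~\eqref{eq:N},
\[
\int\dd\rho(t)=\int_0^t\!\!\int\rho\,(\ue_d+b_d+w_d)\,\partial_z\dd-\int_0^t\!\!\int\dd\,r\cdot\nabla\te+o(1).
\]
Recall that $|\ue_d|\le C\dd$, and that $\partial_z\dd=1$ and $\dd\le2h$ on the support of $w$. It follows from~\eqref{eq:small} and~\eqref{eq:rough} that
\begin{equation}
\int_0^t\!\!\int\rho\,r_d\ge\int\dd\rho(t)-Csh^2-o(1). \label{eq:work}
\end{equation}
On the other hand, \eqref{eq:beta} and Lemma~\ref{lem:heat} give
\begin{equation}
\int\dd\rho(t)\ge(3c_0-C\sqrt\eps)h^2-o(1). \label{eq:heat}
\end{equation}

\subsection*{The Reynolds stress}
For $\phi\in C^1(\overline Q)$, differentiate the identity $\int w\cdot\phi=\int(\nabla X\,W)\cdot(\phi\circ X)$ in time. Since $\int w\cdot\nabla(U\cdot\phi)=0$, the result may be written as
\begin{equation}
\frac{d}{dt}\int w\cdot\phi=\int\bigl(w\cdot\partial_t\phi+(w\otimes U+U\otimes w):\nabla\phi+F\cdot\phi\bigr), \label{eq:w}
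\end{equation}
where $F=(\nabla X\,\partial_tW)\circ Y+2w\cdot\nabla U$ is continuous on $\overline Q$. For $i<d$ the coordinate $x_i$ is single valued near the support of $w$, so $\int w_i=0$. Taking $\phi=e_i$ in~\eqref{eq:w} shows that $\int F_i=0$.

Extend $F$ to the torus $\TT^{d-1}\times(\RR/2{\mathbb Z})$, with $F'$ even and $F_d$ odd in $z$. The extension has zero mean, and on this torus we define
\[
S_F=-(\nabla+\nabla^T)\Delta^{-1}\PP F .
\]
This is a symmetric matrix field. It is continuous on $\overline Q$ by the Calder\'on--Zygmund and Sobolev inequalities. By reflection, $\int_\Omega S_F:\nabla\phi=\int_\Omega F\cdot\phi$ for $\phi\in H\cap C^1(\overline\Omega)$.

We also have $\|S_F\|_{L^2}=o(1)$. Indeed, let $\kappa_n\to0$ and $t_n\to t$. The corresponding fields $W(t_n)$ and $\partial_tW(t_n)$ are bounded in $L^2$ by~\eqref{eq:W}, and their stream functions are $O(\sqrt{\kappa_n})$. Hence they tend weakly to zero. Since $X$, $\nabla X$, and $\nabla U$ are continuous and independent of $\kappa$, it follows that $F(t_n)\rightharpoonup0$ in $L^2$. The map $F\mapsto S_F$ is compact on $L^2$, which proves the assertion.

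Now let
\[
S=S_F+\Sigma\,e_d\otimes e_d+\ue\otimes\ue-U\otimes U-w\otimes w,
\qquad \Sigma=\int_{1/2}^z(\rho-\beta)\,dz' .
\]
Then $S\in C(\overline Q)$. For $\phi$ as in~\eqref{eq:weak} we have $\int\Sigma\,\partial_z\phi_d=\int(\beta-\rho)\phi_d$. Adding the equations for $\ue$, $b$, and $w$, we therefore find
\begin{equation}
\Bigl[\int v\cdot\phi\Bigr]_0^t=\int_0^t\!\!\int\bigl(v\cdot\partial_t\phi+(v\otimes v+R):\nabla\phi+\theta[v]\phi_d\bigr) \label{eq:sub}
\end{equation}
with $R=S$. Since $\ddiv\phi=0$, this remains true for
\[
R=S+\bigl(|S|+\mu(t)\bigr)\Id ,
\]
where $|S|$ is the operator norm and $\mu$ is any continuous function. The matrix $R$ is positive definite if $\mu>0$. Define
\[
\cE(t)=\frac12\int\bigl(|r|^2+\tr R\bigr)=\cE_0(t)+\frac d2\mu(t),
\qquad
\Lambda(t)=\int_0^t\!\!\int\bigl(\rho\,r_d-(r\otimes r+S):\nabla\ue\bigr),
\]
where $\cE_0$ does not depend on $\mu$. Since $\|\Sigma\|_{L^1}\le\int\dd|\rho-\beta|$, Lemma~\ref{lem:heat} and~\eqref{eq:small} yield
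\[
\|r\|_{L^2}^2+\|S\|_{L^1}\le C\sqrt\eps\,h^2+o(1).
\]
In view of this bound, \eqref{eq:work}, and~\eqref{eq:heat}, we may now fix $\eps$, and then $\tau$, so that
\begin{equation}
\cE_0\le c_0h^2+o(1),\qquad \min\Bigl\{\Lambda,\int\dd\rho\Bigr\}\ge2c_0h^2-o(1). \label{eq:budget}
\end{equation}
Choose positive numbers $m_\kappa\to0$ with $m_\kappa>\sup_t(\cE_0-\Lambda)$, and define $\mu$ by
\begin{equation}
\cE(t)=\Lambda(t)+m_\kappa\bigl(2-\sqrt{t/T_*}\bigr). \label{eq:mu}
\end{equation}
Then $\mu$ is continuous and positive. Taking $\phi=\ue$ in~\eqref{eq:sub}, we obtain as in~\eqref{eq:cross}
\[
\Bigl[\int\Bigl(v\cdot\ue-\frac12|\ue|^2\Bigr)\Bigr]_0^t=\int_0^t\!\!\int\theta[v]v_d-\Lambda(t).
\]
Together with~\eqref{eq:mu}, this gives the energy balance
\begin{equation}
\Bigl[\frac12\int\bigl(|v|^2+\tr R\bigr)\Bigr]_0^t=\int_0^t\!\!\int\theta[v]v_d-m_\kappa\sqrt{t/T_*}. \label{eq:balance}
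\end{equation}

\subsection*{Convex integration}
For a vector $v$ and a symmetric traceless matrix $Z$, let
\[
\ee(v,Z)=\frac d2\lambda_{\max}(v\otimes v-Z).
\]
By~\cite{DS}, the function $\ee$ is convex and $|Z|\le C\ee(v,Z)$. Moreover $\frac12|v|^2\le\ee(v,Z)$, with equality only if $Z=v\otimes v-\frac1d|v|^2\Id$. We use the oscillation lemma of~\cite{DS} in the following form, which is the case of unit density of the version given in~\cite{DFM,Feireisl}.

\begin{lemma}\label{lem:osc}
Let $O\subset\RR^d\times\RR$ be open and bounded, and let $v,Z,e$ be continuous on $O$, with $\ee(v,Z)<e\le\bar e$. There exist $w_n,Z_n\in C_c^\infty(O)$, with $Z_n$ symmetric and traceless, such that
\[
\partial_tw_n+\ddiv Z_n=0,\qquad \ddiv w_n=0,\qquad \ee(v+w_n,Z+Z_n)<e,\qquad w_n\rightharpoonup0\text{ in }L^2(O),
\]
and $\liminf_n\int_O|w_n|^2\ge c\int_O(e-\frac12|v|^2)^2$. Here $c>0$ depends only on $d$ and $\bar e$.
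\end{lemma}

The next statement is a variant of the constructions in~\cite{CFK,CM}. We include the proof because we need the energy to be attained at $t=0$, and the solutions to be weakly close to $v$.

\begin{proposition}\label{prop:CI}
Fix $\kappa>0$. Suppose that $v,R\in C(\overline Q)$ satisfy~\eqref{eq:sub}, that $v(t)\in H$, and that $R$ is symmetric and positive definite on $\overline Q$. Then there are uniformly bounded fields $u_n\to v$ in $C_w([0,T_*];H)$ such that $(u_n,\theta[u_n])$ satisfies~\eqref{eq:weak} with $\cA=0$, and
\[
|u_n|^2=|v|^2+\tr R\qquad\text{a.e.\ in }Q,\text{ and a.e.\ in }\Omega\text{ at }t=0 .
\]
\end{proposition}

\begin{proof}
Let $e=\frac12(|v|^2+\tr R)$. Let $\cX_0$ be the set of $u\in C(\overline Q)$, with $u(t)\in H$, for which there is a symmetric traceless $Z\in C(\overline Q)$ such that $\ee(u,Z)<e$ on $\overline Q$ and
\begin{equation}
\Bigl[\int u\cdot\phi\Bigr]_0^t=\int_0^t\!\!\int\bigl(u\cdot\partial_t\phi+Z:\nabla\phi+\theta[u]\phi_d\bigr) \label{eq:relaxed}
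\end{equation}
for all $t$ and $\phi$ as in~\eqref{eq:weak}. The choice $Z=v\otimes v+R-\frac2de\Id$ shows that $v\in\cX_0$. The closure $\cX$ of $\cX_0$ in $C_w([0,T_*];H)$ is bounded in $L^\infty$, and is a complete metric space. On $\cX$ we consider the nonnegative functionals
\[
J(u)=\int_Q\Bigl(e-\frac12|u|^2\Bigr),\qquad J_0(u)=\int_\Omega\Bigl(e-\frac12|u|^2\Bigr)\Big|_{t=0}.
\]
We claim that every $u\in\cX_0$ is the limit of a sequence $u_n\in\cX_0$ with
\begin{equation}
\limsup_nJ(u_n)\le J(u)-cJ(u)^2, \label{eq:gain}
\end{equation}
where $c>0$ is independent of $u$, and that the same is true for $J_0$.

For $J$, choose $\gamma>0$ with $\ee(u,Z)<e-2\gamma$ on $\overline Q$. Apply Lemma~\ref{lem:osc} to $u$, $Z$, and $e-\gamma$ in $(0,1)^d\times(0,T_*)$, and set $u_n=u+w_n$. The fields $w_n$ and $Z_n$ are uniformly bounded, so the equation shows that $w_n\to0$ in $C_w([0,T_*];H)$. By~\eqref{eq:compact}, the functions
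\[
\Sigma_n=\int_0^z\bigl(\theta[u_n]-\theta[u]\bigr)\,dz'
\]
tend to zero in $C(\overline Q)$. The field $u_n$ satisfies~\eqref{eq:relaxed} with the matrix $Z+Z_n+\Sigma_n(e_d\otimes e_d-\frac1d\Id)$. Hence $u_n\in\cX_0$ for large $n$. Since $e-\gamma-\frac12|u|^2\ge\frac12(e-\frac12|u|^2)$, the lower bound in Lemma~\ref{lem:osc} gives~\eqref{eq:gain}.

For $J_0$, apply the lemma instead to the time independent functions $u(0)$, $Z(0)$, and $e(0)-\gamma$ in $(0,1)^d\times(0,\iota)$. Let $t_n$ be a time at which $\|w_n\|_{L^2}$ is largest, and replace $(w_n,Z_n)(t)$ by $(w_n,Z_n)(t+t_n)$ for $t\ge0$. The new fields vanish for $t\ge\iota$. If $\iota$ is small, uniform continuity gives $\ee(u+w_n,Z+Z_n)<e-\gamma/2$ on $\overline Q$ for all $n$. Furthermore $w_n\to0$ in $C_w([0,T_*];H)$, and $\liminf_n\|w_n(0)\|_{L^2}^2\ge cJ_0(u)^2$. We add the correction $\Sigma_n$ as before, and the claim follows.

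The functionals $J$ and $J_0$ are upper semicontinuous. By Baire's theorem, their common points of continuity are dense in $\cX$. Let $u$ be such a point. Applying the claim along a sequence in $\cX_0$ which tends to $u$, we get $J(u)\le J(u)-cJ(u)^2$, and likewise for $J_0$. Thus $J(u)=J_0(u)=0$. By~\eqref{eq:compact} and the convexity of $\ee$, the field $u$ satisfies~\eqref{eq:relaxed} with a bounded $Z$ such that $\frac12|u|^2\le\ee(u,Z)\le e$ almost everywhere. Also $\frac12|u(0)|^2\le e(0)$. All these inequalities must then be equalities, so that $Z=u\otimes u-\frac1d|u|^2\Id$ and~\eqref{eq:weak} holds. It remains to take a sequence of such points which converges to $v$.
\end{proof}

\subsection*{Conclusion of the proof}
For each small $\kappa$, apply Proposition~\ref{prop:CI} to the pair $(v,R)$ constructed above. By~\eqref{eq:compact} and dominated convergence, the functions
\[
t\mapsto\int\bigl(\theta[v]v_d-\theta[u_n]u_{n,d}\bigr)
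\]
tend to zero in $L^2(0,T_*)$. For large $n$, their integrals over $(0,t)$ are therefore at most $m_\kappa\sqrt{t/T_*}$ for all $t$. It follows from~\eqref{eq:balance} that $u_n$ obeys~\eqref{eq:energy}, so $(u_n,\theta[u_n])$ is a weak solution. Moreover, for $t=0$ and for almost every $t$,
\[
\frac12\|u_n(t)-\ue(t)\|_{L^2}^2=\cE(t)+\int(v-u_n)\cdot\ue .
\]
We take $n$ so large that the last integral, and also $\|\theta[u_n]-\theta[v]\|_{L^1}$, are bounded in absolute value by $m_\kappa$ for all $t$. Set $u^\kappa=u_n$ and $\theta^\kappa=\theta[u_n]$. Since $\cE(0)=2m_\kappa$, we have $\|u^\kappa(0)-\ue(0)\|_{L^2}^2\le6m_\kappa\to0$. Finally, \eqref{eq:budget} and~\eqref{eq:mu} give
\[
\frac12\|u^\kappa(t)-\ue(t)\|_{L^2}^2\ge2c_0(t-t_0)_+^{14}-o(1)
\]
for almost every $t$, and $\int\dd\,(\theta^\kappa-\te)(T_*)\ge2c_0\tau^{14}-o(1)$. This proves the theorem. \qed

\section{General domains}\label{sec:general}

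Theorem~\ref{thm:stable} does not require flat walls. What matters is that the conducting walls are level surfaces of the gravitational potential.

Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain, and let $G\in C^2(\RR^d)$ satisfy $0\le G\le1$ in $\Omega$. We replace the buoyancy $\theta e_d$ by $\theta\nabla G$. The temperature equals $\Theta$ on two relatively open subsets $\Gamma_0$ and $\Gamma_1$ of $\partial\Omega$, and the rest of the boundary is insulated. We assume that, in $\Omega$,
\begin{equation}
C^{-1}G\le\dist(\cdot,\Gamma_0)\le CG,
\qquad
C^{-1}(1-G)\le\dist(\cdot,\Gamma_1)\le C(1-G). \label{eq:geometry}
\end{equation}
One of the two sets may be empty, and the corresponding condition is then omitted. Examples are a box with insulated side walls, a spherical shell with radial gravity, and a basin with a flat conducting surface above an insulated Lipschitz bottom.

Weak solutions are defined as before, with two changes. The test functions for the temperature are the elements of $H^1(\Omega)$ which vanish on $\Gamma_0\cup\Gamma_1$. The viscous form is $\cA(u,\phi)=2\nu\int_\Omega Du:D\phi+\lambda\int_{\partial\Omega}u\cdot\phi$, where $D$ is the symmetric gradient. By a $C^1$ function we mean the restriction of a $C^1$ function on $\RR^{d+1}$.

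\begin{theorem}\label{thm:general}
Assume~\eqref{eq:geometry}. Let $(\ue,\te)$ be a $C^1$ solution of the ideal equations on $[0,T]$ with $\ue\cdot n=0$, and let $\Theta\in C^1$ satisfy $\Theta\le\te$ on $\Gamma_0$ and $\Theta\ge\te$ on $\Gamma_1$. Then every weak solution with $\delta\le1$ obeys~\eqref{eq:rate} and~\eqref{eq:diss}, with a constant which depends also on the geometry and on $G$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:stable} replace $z$ by $G$, and the vertical component of a vector by its scalar product with $\nabla G$. The correctors $\sigma_i$ now take the values $g_i$ on $\Gamma_0\cup\Gamma_1$ and are insulated elsewhere. They satisfy~\eqref{eq:max}, and $\sigma_i=0$ if $\Gamma_i$ is empty. The geometry was used in three places, which we check for $\sigma_0$; the case of $\sigma_1$ is symmetric.

First, $Gj'(\sigma_0)$ vanishes on $\Gamma_0\cup\Gamma_1$, so it is a test function. The diffusion term in~\eqref{eq:moment} becomes
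\[
-\kappa\int_\Omega\nabla j(\sigma_0)\cdot\nabla G=\kappa\int_\Omega j(\sigma_0)\Delta G-\kappa\int_{\partial\Omega}j(\sigma_0)\,\partial_nG\le C\kappa M .
\]
Second, $G=0$ on $\Gamma_0$, so $\nabla G$ is normal to $\Gamma_0$ and $\ue\cdot\nabla G$ vanishes there. This function is Lipschitz, whence $|\ue\cdot\nabla G|\le C\dist(\cdot,\Gamma_0)\le CG$. This gives~\eqref{eq:remainder}. Third, \eqref{eq:geometry} implies $|\{G<\ell\}\cap\Omega|\le C\ell$. Hence $\|\sigma_0\|_{L^1}^2\le CM\int G\sigma_0$, which replaces~\eqref{eq:bathtub}. All other steps are unchanged.
\end{proof}

\end{document}
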